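\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\sS}{\mathrm{sSet}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Poset}{\mathrm{Poset}}
\newcommand{\Strat}{\mathrm{Strat}}
\newcommand{\Diag}{\mathrm{Diag}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\N}{\mathbb{N}}
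\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\title{A short route to the homotopy theory of stratified spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Douteau's theorems that stratified spaces form a cofibrantly generated model category, with weak equivalences detected by stratified homotopy groups, and that over a fixed poset this homotopy theory is Quillen equivalent to that of diagrams of simplicial sets. The model structure is obtained for all posets at once, without gluing. The Quillen equivalence comes from one reparametrization of the simplex and three straight-line homotopies.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Invariants of singular spaces, such as the intersection homology of M.~Goresky and R.~MacPherson \cite{GM}, are not homotopy invariants in the usual sense: the homotopies have to respect the strata. To describe how strata meet up to such homotopies, F.~Quinn \cite{Quinn} used homotopy links, which are spaces of paths leaving one stratum for another. D.~Miller \cite{Miller} showed that strata and homotopy links detect stratified homotopy equivalences between sufficiently regular spaces. For arbitrary spaces, A.~Henriques \cite{Henriques} and S.~Douteau \cite{DouSimp} replaced paths by stratified simplices of any dimension. The homotopy groups of these higher links are the stratified homotopy groups.

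The main result of \cite{Dou} turns these groups into a homotopy theory on the category $\Strat$ of spaces equipped with a continuous map to a poset. We give a simpler proof of it (Theorem \ref{TheoStrat}).

\begin{theointro}[Douteau]\label{IntroStrat}
There is a cofibrantly generated model structure on $\Strat$ whose weak equivalences are the maps inducing an isomorphism of posets and isomorphisms on all stratified homotopy groups.
\end{theointro}

We do the same for its two companions (Theorems \ref{TheoTopP} and \ref{TheoQE}). They concern the category $\Top_P$ of spaces over a fixed poset $P$. Write $R(P)$ for the poset of finite non-empty chains of $P$.

\begin{theointro}[Douteau]\label{IntroTopP}
For every poset $P$, there is a cofibrantly generated model structure on $\Top_P$ whose weak equivalences are the maps inducing isomorphisms on all stratified homotopy groups.
\end{theointro}

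\begin{theointro}[Douteau]\label{IntroQE}
For every poset $P$, the functor $\Top_P\to\Fun(R(P)^{\op},\sS)$ sending a space to its diagram of homotopy links is a right Quillen equivalence, for the projective model structure on the target.
\end{theointro}

In \cite{Dou}, Theorem \ref{IntroTopP} is proved first, using the transfer theorem of \cite{HKRS}. Theorem \ref{IntroStrat} is deduced by studying change of poset and applying a theorem of P.~Cagne and P.-A.~Melli\`es on bifibrations of model categories \cite{CM}. We go in the opposite direction. The hypotheses of Kan's recognition theorem can be checked directly in $\Strat$, with Quillen's path object argument \cite[II.4]{Quillen}, and Theorem \ref{IntroTopP} follows by restriction.

The geometric difficulty lies in Theorem \ref{IntroQE}. The argument of \cite{Dou} passes through a third model category, that of spaces over $|N(P)|$, and its second half had a gap (see the warning in \cite[Section 1.3]{Haine}). Douteau completed it in \cite[Theorem 3.15]{DouKQ} by developing a theory of vertical filtered CW-complexes. Later, Douteau and L.~Waas \cite{DW} computed the homotopy links of all stratified simplicial sets, and Waas \cite{WaasLinks} those of all stratified cell complexes. These computations are more general than Theorem \ref{IntroQE} requires, and much longer.

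Our proof of Theorem \ref{IntroQE} uses no intermediate model category, approximation theorem or subdivision. We show that, for a cellular diagram, evaluation at the lowest vertex of a simplex is a homotopy inverse of the unit, and we write the homotopy down. Two of the ideas involved come from the works just cited. Viewing a cofibrant diagram as a complex whose cells are labelled by chains is due to \cite{DouKQ,DW}. Shrinking a simplex into prescribed neighborhoods of its strata is also a known way to control homotopy links, see \cite[Section 4]{DW} and the universality of standard neighborhoods in \cite{WaasLinks}. What we add is a one-line recursion which performs the shrinking continuously on the whole homotopy link (Lemma \ref{LemmaPinch}), after which only straight lines are needed. No result on stratified spaces is taken from the literature.

\subsection*{Linear overview}

Section \ref{SectionDefs} sets up stratified spaces, homotopy links and stratified homotopy groups.

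Section \ref{SectionStrat} is devoted to Theorem \ref{IntroStrat}. The recognition theorem is stated in section \ref{SubsectionKan} and applied in section \ref{SubsectionStrat}.

Section \ref{SectionFiltered} deals with a fixed poset. Theorem \ref{IntroTopP} is deduced in section \ref{SubsectionTopP}, and Theorem \ref{IntroQE} is proved in section \ref{SubsectionQE}.

\section{Stratified spaces and their homotopy groups}
\label{SectionDefs}

This section fixes the notation and records the formal properties of $\Strat$ that the small object argument requires.

\subsection{Stratified spaces and stratified simplices}

As in \cite{Dou}, $\Top$ is the category of $\Delta$-generated spaces: a map out of such a space is continuous as soon as its composite with every singular simplex is. This category contains the CW-complexes, and it is coreflective in all spaces, cartesian closed and locally presentable \cite{Dugger,FR}. Subspaces, products and mapping spaces are formed in $\Top$. Geometric realization $|-|\colon\sS\to\Top$ preserves colimits and finite products, and sends monomorphisms to inclusions of subcomplexes. A poset is regarded as an object of $\Top$ by declaring its upward closed subsets to be open.

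\begin{defin}
An object of $\Strat$ is a pair $(X,P)$ of a space and a poset, with a continuous map $\varphi_X\colon X\to P$. A \emph{stratified map} $f\colon(X,P)\to(Y,Q)$ consists of a continuous map $f\colon X\to Y$ and an order preserving map $\widehat f\colon P\to Q$ with $\varphi_Yf=\widehat f\varphi_X$. It is \emph{filtered} if $\widehat f$ is an identity. Spaces over $P$ and filtered maps form the slice category $\Top_P$. For a space $T$, the product $T\times X$ is stratified through its projection to $X$.
\end{defin}

\begin{lemma}\label{LemmaSmall}
The category $\Strat$ is complete and cocomplete, and all its objects are small.
\end{lemma}

\begin{proof}
The colimit of a diagram $(X_i,P_i)$ is $(\colim X_i,\colim P_i)$. Its limit has poset $P=\lim P_i$, and its space consists of the pairs $(x,p)\in(\lim X_i)\times P$ with $\varphi_{X_i}(x_i)=p_i$ for all $i$. Finally,
\[
\Strat\big((A,Q),(X,P)\big)=\Top(A,X)\times_{\Set(A,P)}\Poset(Q,P).
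\]
For a large enough regular cardinal $\kappa$, the three terms on the right preserve $\kappa$-filtered colimits in $(X,P)$. Hence so does their pullback.
\end{proof}

Let $\Delta^n$ be the topological simplex, with vertices $e_0,\dots,e_n$ and barycentric coordinates $t_0,\dots,t_n$. It is stratified over $[n]=\{0<\dots<n\}$, with strata
\[
\Sigma_j=\{t\in\Delta^n\mid t_j>0\text{ and }t_i=0\text{ for all }i>j\}.
\]
Each $\Sigma_j$ is convex, $\Sigma_0=\{e_0\}$, and $\Sigma_n$ is dense.

\begin{defin}
A \emph{flag} in $P$ is an order preserving map $\alpha\colon[n]\to P$. The object $\Delta^\alpha\in\Top_P$ is $\Delta^n$, with $\Sigma_j$ lying over $\alpha(j)$. A \emph{chain} is an injective flag, and we identify it with its image $I\subseteq P$. The chains, ordered by inclusion, form the poset $R(P)$.
\end{defin}

The realization $|N(P)|$ of the nerve is the simplicial complex whose simplices are the $\Delta^I$, for $I\in R(P)$. It is stratified by sending a point to the largest $p$ at which its barycentric coordinate is positive. This agrees with the stratification of each $\Delta^I$.

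\subsection{Homotopy links and stratified homotopy groups}

\begin{defin}
The \emph{homotopy link} of $(X,P)$ at a flag $\alpha\colon[n]\to P$ is the subspace $H_\alpha(X)\subseteq X^{\Delta^n}$ of filtered maps $\Delta^\alpha\to X$. Composition with a stratified map $f\colon(X,P)\to(Y,Q)$ gives a map
\[
H_\alpha(f)\colon H_\alpha(X)\to H_{\widehat f\alpha}(Y).
\]
\end{defin}

Since $\Top$ is cartesian closed, there is a natural bijection
\begin{equation}\label{EqAdjunction}
\Top_P(T\times\Delta^\alpha,X)\cong\Top(T,H_\alpha(X)).
\end{equation}

\begin{defin}
Let $s\pi_0(X)$ be the functor $I\mapsto\pi_0H_I(X)$ on $R(P)^{\op}$. A \emph{pointing} of $X$ is a point $\phi\in H_I(X)$, for some chain $I$. For $k\geq1$, the \emph{stratified homotopy group} $s\pi_k(X,\phi)$ is the functor $J\mapsto\pi_k(H_J(X),\phi|_{\Delta^J})$ on the chains $J\subseteq I$. A stratified map $f$ is a \emph{weak equivalence} if $\widehat f$ is an isomorphism and, after identifying the two posets through $\widehat f$, it induces isomorphisms on $s\pi_0$ and on $s\pi_k$ for all $k\geq 1$ and all pointings.
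\end{defin}

These are the groups of \cite{Dou}, since a filtered map $\Delta^I\to X$ is the same thing as a map $\Delta^I\to X\times_P|N(P)|$ over $|N(P)|$. Every point of every $H_I(X)$ is a pointing. So $f$ is a weak equivalence exactly when $\widehat f$ is an isomorphism and $H_I(f)$ is a weak homotopy equivalence for every chain $I$. We use the definition in this form.

\section{A model structure for all posets at once}
\label{SectionStrat}

We first recall the standard criterion for building a cofibrantly generated model category, and then check it in $\Strat$.

\subsection{The recognition theorem}
\label{SubsectionKan}

For a set of maps $\cI$, let $\cI\text{-inj}$ be the class of maps having the right lifting property against $\cI$.

\begin{theo}[{Kan, see \cite[Theorem 2.1.19]{Hovey}}]\label{TheoKan}
In a complete and cocomplete category whose objects are all small, let $\cI$ and $\cJ$ be sets of maps. Let $W$ be a class of maps which contains the identities, is closed under retracts and has the two out of three property. Assume that
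\begin{enumerate}
\item[(a)] $\cI\text{-inj}=W\cap\cJ\text{-inj}$,
\item[(b)] every transfinite composite of pushouts of maps of $\cJ$ lies in $W$.
\end{enumerate}
Then there is a model structure with weak equivalences $W$, generating cofibrations $\cI$ and generating trivial cofibrations $\cJ$.
\end{theo}

In \cite{Hovey}, the maps in (b) are also required to lift against $\cI\text{-inj}$. This follows from (a).

\subsection{The model structure on $\Strat$}
\label{SubsectionStrat}

The precise form of Theorem \ref{IntroStrat} involves two maps between empty stratified spaces,
\[
u\colon(\emptyset,\emptyset)\to(\emptyset,[0])
\qquad\text{and}\qquad
v\colon(\emptyset,\{0,1\})\to(\emptyset,[1]),
\]
where $\{0,1\}$ has the discrete order and $\widehat v$ is the identity on elements.

\begin{theo}\label{TheoStrat}
With the weak equivalences defined above, $\Strat$ is a cofibrantly generated model category. A map $f\colon(X,P)\to(Y,Q)$ is a fibration if and only if $H_I(f)$ is a Serre fibration for every chain $I$ of $P$. Generating cofibrations and trivial cofibrations are given by
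\begin{itemize}
\item $\cI=\{S^{m-1}\times\Delta^\gamma\to D^m\times\Delta^\gamma\}\cup\{u,v\}$,
\item $\cJ=\{D^m\times\{0\}\times\Delta^\gamma\to D^m\times[0,1]\times\Delta^\gamma\}$,
\end{itemize}
where $m\geq0$ and $\gamma$ runs over the flags in $\N$.
\end{theo}

\begin{proof}
We apply Theorem \ref{TheoKan}, as Lemma \ref{LemmaSmall} allows. The weak equivalences inherit two out of three and closure under retracts from isomorphisms of posets and weak homotopy equivalences.

Let $T\to T'$ be a map of spaces. By \eqref{EqAdjunction}, a lifting problem of $T\times\Delta^\gamma\to T'\times\Delta^\gamma$ against $f$ amounts to an order preserving map $\beta\colon\N\to P$ together with a lifting problem of $T\to T'$ against $H_{\beta\gamma}(f)$. Every flag in $P$ has the form $\beta\gamma$. Moreover, $f$ lifts against $u$ if and only if $\widehat f$ is surjective, and against $v$ if and only if $\widehat f(p)\leq\widehat f(q)$ implies $p\leq q$. Together, these two conditions say that $\widehat f$ is an isomorphism. Therefore
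\begin{itemize}
\item $f\in\cJ\text{-inj}$ if and only if $H_\alpha(f)$ is a Serre fibration for every flag $\alpha$,
\item $f\in\cI\text{-inj}$ if and only if $\widehat f$ is an isomorphism and $H_\alpha(f)$ is a trivial Serre fibration for every flag $\alpha$.
\end{itemize}
By Lemma \ref{LemmaFlags}, one may replace flags by chains in both statements. This proves (a) and the description of the fibrations.

For (b), let $j\colon A\to B$ be a transfinite composite of pushouts of maps of $\cJ$. Colimits are computed separately on posets, so we may assume that $\widehat j=\Id_P$. The map $A\to P$ to the terminal object of $\Top_P$ is a fibration, because each $H_I(P)$ is a point. Lifting $j$ against it gives a filtered map $r\colon B\to A$ with $rj=\Id_A$.

Let $B'\subseteq B^{[0,1]}$ be the space of paths which stay in one stratum, stratified by that stratum. The endpoint map $B'\to B\times_PB$ is a fibration, because $H_I$ sends it to the Serre fibration $H_I(B)^{[0,1]}\to H_I(B)\times H_I(B)$. So there is a lift in the square
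\[
\begin{tikzcd}[column sep=large]
A\arrow{r}\arrow[swap]{d}{j}&B'\arrow{d}\\
B\arrow[swap]{r}{(jr,\Id_B)}\arrow[dashed]{ur}&B\times_PB,
\end{tikzcd}
\]
whose top map sends $a$ to the constant path at $j(a)$. The lift is a filtered homotopy from $jr$ to $\Id_B$. Hence every $H_I(j)$ is a homotopy equivalence.
\end{proof}

The retraction used in the next proof is a variant of the one in \cite[Lemma 3.3]{Dou}.

\begin{lemma}\label{LemmaFlags}
Let $f\colon(X,P)\to(Y,Q)$ be a stratified map and $\alpha\colon[n]\to P$ a flag with image $I$. If $H_I(f)$ is a Serre fibration, or a trivial one, then so is $H_\alpha(f)$.
\end{lemma}

\begin{proof}
For $p\in I$, let $a_p$ and $b_p$ be the least and greatest elements of $\alpha^{-1}(p)$. The maps
\[
[n]\to[n]\times I\to[n],\qquad i\mapsto(i,\alpha(i)),\qquad(i,p)\mapsto\max(a_p,\min(i,b_p))
\]
preserve the order, commute with the maps to $I$, and compose to the identity. Realizing their nerves makes $\Delta^\alpha$ a retract of $\Delta^n\times\Delta^I$ over $P$, hence also over $Q$. So $H_\alpha(f)$ is a retract of $H_I(f)^{\Delta^n}$. The functor $(-)^{\Delta^n}$ preserves Serre fibrations and trivial Serre fibrations.
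\end{proof}

\begin{remark}
Since $H_I(Y\times_QP)=H_{\widehat fI}(Y)$, a map $f$ is a fibration if and only if the filtered map $X\to Y\times_QP$ is one. Thus our fibrations and weak equivalences are those of \cite[Theorem 3.6 and Definition 3.8]{Dou}, and the two model structures coincide. The generators are also the same, except that $u$ and $v$ are not listed there. Some such addition is necessary: $u$ is not a weak equivalence, yet it lifts against all the maps over $\N$, as there is no map $\N\to\emptyset$. Compare the poset-preserving model structures of \cite{WaasComb}.
\end{remark}

\section{Filtered spaces and diagrams}
\label{SectionFiltered}

From now on, $P$ is a fixed poset, on which we make no finiteness assumption. We restrict the model structure of section \ref{SectionStrat} to $\Top_P$, then compare the result with diagrams of simplicial sets.

\subsection{The model structure on $\Top_P$}
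\label{SubsectionTopP}

\begin{theo}\label{TheoTopP}
The category $\Top_P$ is a cofibrantly generated model category, in which $f$ is a weak equivalence (resp.\ a fibration) if and only if $H_I(f)$ is a weak homotopy equivalence (resp.\ a Serre fibration) for every chain $I$. Generating cofibrations and trivial cofibrations are the maps
\[
S^{m-1}\times\Delta^I\to D^m\times\Delta^I
\qquad\text{and}\qquad
D^m\times\{0\}\times\Delta^I\to D^m\times[0,1]\times\Delta^I,
\]
for $m\geq0$ and $I\in R(P)$.
\end{theo}

\begin{proof}
As a slice of $\Top$, the category $\Top_P$ is locally presentable. Restrict to it the three classes of maps of Theorem \ref{TheoStrat}. The retract and two out of three axioms are inherited. So is the lifting axiom, since a lift in a square of filtered maps is filtered. In either factorization of a filtered map in $\Strat$, one factor is a weak equivalence. Using it to identify the middle poset with $P$ makes both factors filtered. Finally, the two sets of maps detect the trivial fibrations and the fibrations, by \eqref{EqAdjunction}.
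\end{proof}

\subsection{Quillen equivalence between $\Top_P$ and $\Diag_P$}
\label{SubsectionQE}

Let $\Diag_P=\Fun(R(P)^{\op},\sS)$. For a chain $J$, let $\underline J$ be the presheaf of sets it represents: $\underline J(I)$ is a point if $I\subseteq J$, and is empty otherwise. The projective model structure on $\Diag_P$ has objectwise weak equivalences and fibrations, and generating cofibrations $\partial\Delta[k]\times\underline J\to\Delta[k]\times\underline J$ \cite[Theorem 11.6.1]{Hirschhorn}. Call a diagram \emph{cellular} if it is built from $\emptyset$ by a transfinite sequence of pushouts of these maps. Every cofibrant diagram is a retract of a cellular one.

By \eqref{EqAdjunction}, the formulas
\[
C(F)=\int^{J\in R(P)}|F(J)|\times\Delta^J,\qquad D(X)(I)=\Sing H_I(X)
\]
define an adjunction $C\colon\Diag_P\leftrightarrow\Top_P\colon D$. The right adjoint is the functor called $D_P$ in \cite{Dou}.

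\begin{theo}\label{TheoQE}
The pair $(C,D)$ is a Quillen equivalence.
\end{theo}

\begin{proof}
The functor $D$ preserves and reflects fibrations and weak equivalences, so it is right Quillen. By Proposition \ref{PropUnit}, the unit $F\to DC(F)$ is a weak equivalence when $F$ is cellular, hence when $F$ is cofibrant. For such an $F$, a map $C(F)\to X$ is a weak equivalence if and only if $DC(F)\to D(X)$ is one, if and only if its adjoint $F\to DC(F)\to D(X)$ is one.
\end{proof}

\begin{prop}\label{PropUnit}
Let $F$ be a cellular diagram and $I=\{p_0<\dots<p_n\}$ a chain. The map $\eta\colon|F(I)|\to H_I(C(F))$ adjoint to the unit is a homotopy equivalence.
\end{prop}

\begin{proof}
Lemma \ref{LemmaLabels} provides a space $|K|$, and a chain $\lambda(x)$ for each $x\in|K|$, such that
\begin{equation}\label{EqLabels}
\begin{aligned}
|F(I)|&=\{x\in|K|\mid I\subseteq\lambda(x)\},\\
C(F)&=\{(x,w)\in|K|\times|N(P)|\mid w\in\Delta^{\lambda(x)}\}.
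\end{aligned}
\end{equation}
Both are closed subspaces, $C(F)$ is stratified by its second coordinate, and $\eta(x)(t)=(x,t)$.

Let $f=(g,h)\in H_I(C(F))$, and let $h_j(t)$ be the barycentric coordinate of $h(t)$ at the vertex $p_j$. As $f$ is filtered, $h_j$ is positive on $\Sigma_j$. Lemma \ref{LemmaPinch} gives a filtered map $\rho\colon\Delta^I\to\Delta^I$, depending continuously on $f$, such that all the functions $h_j\rho$ are positive on $\Sigma_n$. For $t\in\Sigma_n$, the simplex $\Delta^{\lambda(g\rho(t))}$ contains $h\rho(t)$, so all the $p_j$ are among its vertices. In other words, $g\rho(t)\in|F(I)|$. Since $\Sigma_n$ is dense and $|F(I)|$ is closed, we get
\begin{equation}\label{EqKey}
g\rho(\Delta^I)\subseteq|F(I)|.
\end{equation}

As $\rho(e_0)=e_0$, the formula $r(f)=g(e_0)$ defines a continuous map $r\colon H_I(C(F))\to|F(I)|$, and $r\eta=\Id$. We join $f$ to $\eta r(f)$ by three consecutive homotopies, each with parameter $s\in[0,1]$:
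\begin{align*}
t&\mapsto f\big((1-s)\,t+s\,\rho(t)\big),\\
t&\mapsto\big(g\rho(t),\ (1-s)\,h\rho(t)+s\,t\big),\\
t&\mapsto\big(g\rho((1-s)\,t+s\,e_0),\ t\big).
\end{align*}
All of these are filtered maps $\Delta^I\to C(F)$. For the first, this is because the strata of $\Delta^I$ are convex. For the second, the simplex $\Delta^{\lambda(g\rho(t))}$ contains $h\rho(t)$, and it contains $t$ by \eqref{EqKey}. These two points lie in the same stratum of that simplex, hence so does the segment between them. The third takes values in $|F(I)|\times\Delta^I\subseteq C(F)$, again by \eqref{EqKey}.

The first and third formulas are visibly continuous in $(f,s,t)$. For the second, it suffices to let $(f,s,t)$ vary along a singular simplex. Then $h\rho(t)$ stays in a compact set, hence in $|N(P')|$ for some finite $P'\subseteq P$ containing $I$. The segments lie in $|N(P')|$ as well, and there continuity can be checked on barycentric coordinates. Thus $\eta r$ is homotopic to the identity.
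\end{proof}

\begin{lemma}\label{LemmaLabels}
Let $F$ be a cellular diagram and $K=\colim F$. The canonical maps $|F(I)|\to|K|$ and $C(F)\to|K|\times|N(P)|$ are closed embeddings, and there is a function $\lambda\colon|K|\to R(P)$ such that their images are given by \eqref{EqLabels}, for all chains $I$.
\end{lemma}

\begin{proof}
Fix a simplicial degree $m$. Attaching $\Delta[k]\times\underline J$ along $\partial\Delta[k]\times\underline J$ adds to the presheaf of $m$-simplices one disjoint copy of $\underline J$ for each $m$-simplex of $\Delta[k]$ outside the boundary. So the presheaf $F_m$ is a coproduct of representables. The colimit of a representable is a point, so the summands are indexed by $K_m$:
\[
F_m=\coprod_{\sigma\in K_m}\underline{\lambda(\sigma)},\qquad\lambda(\sigma)\in R(P).
\]
Hence $F(I)\to K$ is injective, with image $\{\sigma\mid I\subseteq\lambda(\sigma)\}$. Next, let $L=\int^JF(J)\times N(J)$, so that $C(F)=|L|$. The Yoneda lemma gives $L_m=\coprod_{\sigma\in K_m}N(\lambda(\sigma))_m$. Hence $L\to K\times N(P)$ is injective too, and its image is the union of the $F(J)\times N(J)$.

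Realizing gives the two closed embeddings. For $x\in|K|$, set $\lambda(x)=\lambda(\sigma)$, where $\sigma$ is the non-degenerate simplex whose open cell contains $x$. Then $x\in|F(J)|$ if and only if $J\subseteq\lambda(x)$. Since $C(F)=\bigcup_J|F(J)|\times\Delta^J$, both lines of \eqref{EqLabels} follow.
\end{proof}

\begin{lemma}\label{LemmaPinch}
Let $h_0,\dots,h_n\colon\Delta^n\to[0,1]$ be continuous functions, with $h_j>0$ on $\Sigma_j$. There is a map $\rho\colon\Delta^n\to\Delta^n$ such that, for every $j$, one has $\rho(\Sigma_j)\subseteq\Sigma_j$, and $h_j\rho>0$ on $\Sigma_n$. It can be chosen so that $\rho(t)$ is jointly continuous in $t$ and in $(h_0,\dots,h_n)$, for the uniform norm.
\end{lemma}

\begin{proof}
Use the coordinates $y_j=t_j+\dots+t_n$ and the maximum norm $\|\cdot\|$ in these coordinates. With the convention that a coordinate of index $n+1$ is zero,
\[
\Delta^n=\{1=y_0\geq y_1\geq\dots\geq y_n\geq0\},\qquad\Sigma_j=\{y_j>0=y_{j+1}\}.
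\]
For $w\in\Delta^n$, put
\[
d_j(w)=\min_{w'\in\Delta^n}\big(h_j(w')+\|w'-w\|\big).
\]
This is $1$-Lipschitz in $w$ and in $h_j$. It vanishes only if $h_j(w)=0$, so it is positive on $\Sigma_j$. Define $z=\rho(y)$ one coordinate at a time, by $z_0=1$ and
\[
z_{j+1}=\min\big(y_{j+1},\ z_j,\ \tfrac12\,d_j(z^{(j)})\big),\qquad\text{where }z^{(j)}=(z_0,\dots,z_j,0,\dots,0).
\]
Then $z\in\Delta^n$, and $z$ is a continuous function of $(y,h_0,\dots,h_n)$.

If $y_j=0$, then $z_j=0$. If $y_j>0$, then $z_j>0$, by induction on $j$: when $y_{j+1}>0$ we have $y_j>0$, so $z_j>0$, so $z^{(j)}\in\Sigma_j$, and the three terms defining $z_{j+1}$ are positive. Hence $\rho$ preserves each stratum.

Finally, let $y\in\Sigma_n$ and $0\leq j\leq n$. Then $z^{(j)}\in\Sigma_j$ and $\|z-z^{(j)}\|=z_{j+1}$. Taking $w'=z$ in the definition of $d_j(z^{(j)})$ gives
\[
h_j(z)\geq d_j(z^{(j)})-z_{j+1}\geq\tfrac12\,d_j(z^{(j)})>0.\qedhere
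\]
\end{proof}

\begin{remark}
We did not need the category $\Top_{N(P)}$ of spaces over $|N(P)|$, but the results of \cite[Section 2]{Dou} about it come out as well. Define its homotopy links using maps over $|N(P)|$. Theorem \ref{TheoKan} applies to the generators of Theorem \ref{TheoTopP}: (a) holds by adjunction, and (b) by the same path argument, with $|N(P)|$ in place of $P$. For cellular $F$, a map $(g,h)\colon\Delta^I\to C(F)$ over $|N(P)|$ has $h(t)=t$. So $g$ sends the interior of $\Delta^I$, and then all of $\Delta^I$, into $|F(I)|$. The homotopy link is therefore $|F(I)|^{\Delta^I}$, which deformation retracts onto the constant maps. As in Theorem \ref{TheoQE}, $\Diag_P\leftrightarrow\Top_{N(P)}$ is a Quillen equivalence. By two out of three, so is $\Top_{N(P)}\leftrightarrow\Top_P$.
\end{remark}

\end{document}
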